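# Ergodicity of backbite dynamics for Hamiltonian paths in grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two Hamiltonian paths of an $m\times n$ grid are joined by backbite moves alone. This establishes the ergodicity of the backbite Monte Carlo algorithm for compact polymers on the square lattice, which Oberdorf, Ferguson, Jacobsen and Kondev left open in 2006. We also prove that, in every dimension, backbites and single switches connect all Hamiltonian paths of any box with an even number of vertices.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$. A *box* is the subgraph of $\mathbb Z^d$ induced by $[n_1]\times\dots\times[n_d]$. A *rectangle* is a box with $d=2$. We use two moves on a Hamiltonian path $v_1\dots v_N$.

- **Backbite.** If $v_N\sim v_i$, pass to $v_1\dots v_i\,v_Nv_{N-1}\dots v_{i+1}$. The move may be made at either end.
- **Switch.** If $i+1<j$, $v_i\sim v_j$ and $v_{i+1}\sim v_{j+1}$, reverse $v_{i+1}\dots v_j$. This exchanges two opposite sides of a unit square for the other two.

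Both moves are reversible.

**Previous results.** Mansfield [6] introduced the backbite in 1982. It is used to sample Hamiltonian paths, the lattice model of compact polymers [1, 7, 10]. The method is unbiased only if the moves connect all the paths. Oberdorf et al. [10] checked this for squares up to $6\times6$ and reported that they could not prove it in general. Jacobsen [1] reported the same difficulty in three dimensions.

Nishat, Srinivasan and Whitesides [8, 9] proved reconfiguration theorems for restricted classes of cycles and paths in rectangles. The best general results for grids are due to Kazazi:

- Double switches connect all Hamiltonian cycles of a rectangle [2]. A double switch exchanges opposite sides in two squares in succession.
- Backbites, switches and double switches together connect all Hamiltonian paths of a rectangle [3].

In [2] he conjectures a three-dimensional analogue and notes that his planar method does not apply. Backbites alone are known to suffice in graphs with a spanning squared path [4] and under Ore's condition (see [5], which credits Estereg with the first connectivity proof). Neither class contains large grids.

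**New results.**

**Theorem 1.** *Any two Hamiltonian paths of a rectangle are joined by a sequence of backbites.*

**Theorem 2.** *In a box of any dimension with an even number of vertices, any two Hamiltonian paths are joined by a sequence of backbites and switches.*

Theorem 2 covers every box that has a Hamiltonian cycle. I know of no earlier connectivity theorem for moves of bounded size in general three-dimensional boxes.

Consider the lazy Markov chain that attempts a backbite at a uniformly chosen end in a uniformly chosen lattice direction. For $d\ge3$, let it instead attempt, with a fixed probability, a switch at a uniformly chosen unit square.

**Corollary 3.** *In the boxes of Theorems 1 and 2, this chain converges to the uniform distribution on Hamiltonian paths. If the box has a Hamiltonian cycle, observe the chain only when the two ends are adjacent, and join them. The resulting cycle converges in law to a uniform Hamiltonian cycle.*

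Indeed, the chain is symmetric, aperiodic and irreducible, and each Hamiltonian cycle arises from exactly $N$ paths.

**What is not proved.** For $d\ge3$, I do not remove the switches or treat boxes whose sides are all odd. The conjecture of [2], which allows only double switches between cycles, remains open as stated. I give no bound on the mixing time.

Theorem 1 combines Pósa's analysis of reachable endpoints [11] with Euler's formula. Theorem 2 is reduced to Theorem 1 by moving the path into a spanning rectangle. The device of eliminating the edges outside a chosen spanning subgraph also appears in [4].

## 2. Preliminaries

A directed path runs from its *root* to its *head*. All our graphs are bipartite, and **the colour of the head is always called black**. A *rotation at* $p$ is the backbite that joins the head to its neighbour $p$. It reverses everything after $p$, and it preserves the root and the colour of the head. Two paths are *equivalent* if backbites join them.

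Suppose that a path $\Sigma$, the *stem*, and a cycle $C$ partition the vertices. A Hamiltonian path has *type* $(\Sigma,C)$ if it follows $\Sigma$ in either direction, steps to $C$, and then goes around $C$.

**Lemma 4.** *If $\Sigma$ is empty, or both ends of $\Sigma$ have a neighbour on $C$, then all paths of type $(\Sigma,C)$ are equivalent.*

*Proof.* If $\Sigma$ is empty, a backbite joining the two ends slides the missing edge one step around $C$.

Otherwise write the path as $\sigma'\dots\sigma\,p\dots b$, where $p\dots b$ goes around $C$. Adding $bp$ by a backbite reverses the direction around $C$. Let $p'\in C$ be a neighbour of $\sigma'$, and add $\sigma'p'$ by a backbite at $\sigma'$. If $p'=p$, this deletes $\sigma p$. If not, it deletes an edge of $C$ at $p'$, and a further backbite adding $bp$ deletes $\sigma p$. In both cases the stem is now attached by $\sigma'p'$.

So every attachment at one end of $\Sigma$ is equivalent to every attachment at the other. ∎

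**Lemma 5.** *Consider a rectangle with both sides at least 2. If it has an even number of vertices, it has a Hamiltonian cycle. Otherwise it has one after deleting any vertex $e$ of the corner colour.*

*Proof.* In the first case, start with the boundary cycle of a strip of width two. In the second, take a $3\times3$ block that contains $e$ and whose corners have even coordinates, and start with the 8-cycle on this block minus $e$.

Now add strips of width two along sides. Each time, merge the current cycle with the boundary cycle of the strip by exchanging opposite sides of a unit square. This is possible because the current cycle always has an edge on each of its four sides. ∎

## 3. Rectangles

We work with the regions

$$R(j,\ell,h)=\{(x,0):0\le x\le \ell\}\cup\{(x,y):-j\le x\le \ell,\ 1\le y\le h\}.$$

Here $j\ge0$ and $\ell,h\ge1$, and $h\ge2$ if $j>0$. A *corner* is a vertex of degree 2. If $j>0$, the boundary vertex $(0,1)$ has degree 4 and is called *reflex*.

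### 3.1 Counting reachable heads

Fix a Hamiltonian path $P$ of such a region $R$. Let $S$ be the set of heads of paths reachable from $P$ by rotations. All vertices of $S$ are black.

These rotations add and delete only edges that meet $S$. So the components of $P-S$ are the same for all reachable paths. Call them *pieces*. There are $|S|$ pieces, one before each vertex of $S$. Let $A_0$ be the piece containing the root, and let $a$ be its last vertex.

**(P1)** *The neighbours of any $v\in S$ are ends of distinct pieces. The only vertex of $A_0$ with a neighbour in $S$ is $a$.*

To see this, take a reachable path with head $v$. Rotating at a neighbour $w$ of $v$ shows that the successor of $w$ lies in $S$. So $w$ is the last vertex of its piece in this path.

**(P2)** *The grid edges meeting $S$ form a connected graph.*

This holds because consecutive heads have a common neighbour.

Let $\Gamma$ be the plane graph consisting of the pieces, all grid edges meeting $S$, and an outer vertex $\infty$ joined to every boundary vertex in $S$. Contract each piece to obtain $\Gamma'$. By (P1), $\Gamma'$ is a **simple** bipartite plane graph, with $S$ as one class. We identify the faces of $\Gamma$ and $\Gamma'$, and measure their lengths in $\Gamma'$.

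Let $\kappa$ be the number of corners in $S$, less one if $S$ contains a reflex vertex.

A *gap* is a maximal subpath of the boundary cycle of $R$ that avoids $S$. On its outer side, a gap borders a single face, which passes through $\infty$. If the root is on the boundary, let $f_0$ be this face for the gap containing the root.

**Lemma 6.**

(a) *We have $\kappa\ge2$. If $\kappa=2$, all faces have length 4. If $\kappa=3$, one face has length 6 and the others have length 4. In both cases every face is bounded by a cycle of $\Gamma'$.*

(b) *If the root is on the boundary and $f_0$ has length 4, then both boundary neighbours of the root lie in $S$.*

*Proof.* (a) In $\Gamma'$, a vertex of $S$ has degree 3 if it is a corner, 5 if it is reflex, and 4 otherwise. So $\Gamma'$ has $V=2|S|+1$ vertices and $E=4|S|-\kappa$ edges. The bound $E\le2V-4$ gives $\kappa\ge2$. In particular $\Gamma'$ is connected, and Euler's formula gives

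$$\sum_f(\operatorname{length}(f)-4)=4V-8-2E=2(\kappa-2).$$

All lengths are even and at least 4, which gives the stated lengths.

The graph $\Gamma'$ has minimum degree at least 2. This needs comment only for $A_0$. The vertex $a$ is followed in $P$ by some $v\in S$. Since $|S|\ge2$, it is followed by another vertex of $S$ in a path with head $v$. In a simple bipartite plane graph of minimum degree at least 2, a facial walk of length at most 6 is a cycle.

(b) A face of length 4 through $\infty$ meets only one piece, so the whole gap lies in $A_0$. Both ends of the gap have a neighbour in $S$, so both equal $a$. Hence the gap is the root alone. ∎

A rectangle with an even number of vertices has exactly two black corners, so there $\kappa=2$. We obtain:

**(E)** *In such a rectangle, rotations bring the head to either black corner. If the root is on the boundary, they can also bring the head next to the root.*

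### 3.2 Straightening the start of the path

**Lemma 7.** *Let $P$ be a Hamiltonian path of $R(j,\ell,h)$ with root $(0,0)$, where $h\ge2$. Assume one of the following.*

(i) *$j=0$, and $\ell$ and $h$ are even.*

(ii) *$j\ge2$, $\ell$ is odd, and the head is $(-2,1)$.*

*Then rotations give a path that begins with a straight segment $(0,0),\dots,(k,0)$, where $0\le k<\ell$, and whose head is adjacent to $(k,0)$. In case (i) this may require exchanging the two coordinates. In that case, moreover, the three other corners all lie in $S$.*

*Proof.* In both cases there are exactly three black corners other than the root, and $(\ell,0)$ is one of them. This is clear in (i), where all four corners are black. In (ii) the root is white and rows $1,\dots,h$ form a rectangle with an even number of vertices. That rectangle has two black corners, and its corner $(\ell,1)$ is white. Hence $\kappa\le3$.

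If a neighbour of the root lies in $S$, we are in case (ii), and $k=0$ works. Assume not. By Lemma 6, $f_0$ has length 6 and $\kappa=3$. So the three black corners lie in $S$, and all other faces have length 4.

*Step 1: the face $f_0$.* One end of the root's gap is $(k,0)$ with $0<k<\ell$. The other end is $(0,k')$ with $0<k'<h$ in case (i), and $(-1,1)$ in case (ii).

The hexagon $f_0$ passes through exactly two pieces, one for each end of the gap. One of them is $A_0$, so $a$ is an end of the gap. Call the other piece $A_1$. Let $z\in S$ be the vertex between $A_0$ and $A_1$ on the hexagon. Let $p_1,q_1\in A_1$ be the ends of the two hexagon edges at $A_1$, labelled as below.

All grid edges at $z$ belong to $\Gamma$, so the boundary of $f_0$ turns through a right angle at $z$. Also, $f_0$ does not lie on the inner side of the boundary edge joining $a$ to $S$, since it lies on the outer side. After exchanging coordinates in case (i) if necessary, there are two possibilities.

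- **(α)** $a=(k,0)$. Then $z=(k,1)$ and $q_1=(k-1,1)$, and $p_1$ is the other end of the gap.
- **(β)** Case (ii) holds and $a=(-1,1)$. Then $z=(-1,2)$, $p_1=(0,2)$ and $q_1=(k,0)$.

In both cases $x(p_1)\le0$. The path $A_0$ is attached to the rest of $\Gamma$ only at $a$, so $f_0$ surrounds $A_0-a$.

*Step 2: a chain of faces.* Suppose that $f_{i-1}$, $A_i$, $p_i$ and $q_i$ are defined. If $p_i=q_i$, stop. Otherwise $p_i$ and $q_i$ are the two ends of $A_i$, and $f_{i-1}$ runs along one side of $A_i$. By (P1), the other side borders a single face $f_i$.

The faces $f_0,f_1,\dots$ are distinct. This is because $f_0$ runs along only one piece other than $A_0$, and a face of length 4 runs along at most two. So $f_i$ has length 4 for $i\ge1$.

Moreover, $f_i$ does not contain $\infty$. Otherwise, draw a closed curve from $\infty$ through $f_0,\dots,f_i$ and back to $\infty$, crossing one edge of each of $A_1,\dots,A_i$. This curve separates $p_1$ from $q_1$ and avoids every edge meeting $S$, contradicting (P2).

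So $f_i$ has boundary $v,A_i,v',A_{i+1}$ for some piece $A_{i+1}$ and some $v,v'\in S$, with $v\sim p_i$ and $v'\sim q_i$. Let $p_{i+1}$ and $q_{i+1}$ be the neighbours of $v$ and $v'$ in $A_{i+1}$. The face turns through right angles at $v$ and $v'$, so $p_{i+1}-p_i$ and $q_{i+1}-q_i$ lie in $\{\pm1\}^2$. Therefore

$$x(p_i)\le i-1,\qquad y(q_i)\le y(q_1)+i-1. \tag{1}$$

Say the chain stops with $p_{r+1}=q_{r+1}$. Then $f_r$ touches $A_{r+1}$ only at that vertex.

*Step 3: no white vertex $g\ne a$ of $A_0$ satisfies $x(g)\ge0$ and $y(g)\ge y(q_1)$.*

Suppose that $g$ does, and put $g_t=g+(t,t)$. Call a vertex of $A_i$ *inner* if it differs from $a$ (for $i=0$) or from $p_i$ and $q_i$ (for $1\le i\le r$). We show by induction that every $g_t$ is an inner vertex of some $A_i$ with $i\le\min(t,r)$. This is absurd, since $R$ is finite.

The claim holds for $t=0$. If it holds for $t$, every face at $g_t$ is among $f_0,\dots,f_i$. None of these is the outer face of any gap except the root's, and the root's gap avoids the top and right sides of $R$. So $g_t$ is on neither of these sides.

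The unit square with diagonal $g_tg_{t+1}$ therefore lies in $R$, inside one of $f_0,\dots,f_i$. Thus $g_{t+1}$ is a white vertex on the boundary of that face, and it lies in some $A_{i'}$ with $i'\le t+1$. It is not $a$, since both its coordinates are positive. If $i'\ge1$, it is neither $p_{i'}$ nor $q_{i'}$, by (1). Hence $i'\le r$ and $g_{t+1}$ is inner.

*Step 4: conclusion.* In case (β), the root contradicts Step 3. So (α) holds.

Suppose that $A_0$ leaves row 0. The first vertex after it leaves and the next one both have $y\ge1$, and one of them is white. This white vertex has $x\ge0$, because the only alternative is $(-1,1)=p_1\in A_1$. This contradicts Step 3.

So $A_0$ is the straight segment from the root to $(k,0)$. Any reachable path with head $z=(k,1)$ is as required. ∎

**Lemma 8.** *Let $C$ be a Hamiltonian cycle of a copy of $R=R(j,\ell,h)$, with $\ell$ odd and $h\ge2$. Let $\Sigma$ be a path through all other vertices of the ambient graph. Suppose that $\Sigma$ is empty, or that both of the following hold:*

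- *the last vertex of $\Sigma$ is adjacent to $(0,0)$;*
- *the first vertex of $\Sigma$ is adjacent to $(\ell,0)$ or to a vertex of $R$ outside row 0.*

*Then every path of type $(\Sigma,C)$ is equivalent to one that follows $\Sigma$, then row 0, and then a Hamiltonian cycle of the remaining rectangle, starting at $(\ell,1)$.*

*Proof.* The cycle uses both edges at the corner $(0,0)$. By Lemma 4 we may take the path to be $\Sigma,(0,0),(1,0),\dots,(0,1)$.

If the vertex after $(1,0)$ is $(1,1)$, the rest of the path closes into a cycle, and the stem has grown by two vertices. This always happens when $\ell=1$. Otherwise that vertex is $(2,0)$, and we apply Lemma 7(ii) to the part of the path starting there.

In both cases the stem grows along row 0 by a positive even number of vertices, and the remaining vertices carry a cycle. The hypotheses persist until the row is used up, so we can repeat. ∎

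### 3.3 Proof of Theorem 1

Let the rectangle be $[m]\times[n]$ with $m,n\ge2$; the other cases are trivial.

**One side is even,** say $m$. By (E), move one end to a corner, and then move the other end next to it. The path now has type $(\emptyset,C)$.

Use Lemma 8 to add the rows to the stem one at a time, starting at $(0,0)$, until two rows remain. After $i$ rows, the stem is a Hamiltonian path of $[m]\times[i]$, attached at an upper corner. Before adding the next row, bring the free end of the stem to the other upper corner. For $i=1$ it is already there. For $i\ge2$, apply (E) to the stem, using a sequence of rotations fixed in advance. The hypotheses of Lemma 8 then hold for the next row.

The successive stems do not depend on the original path, and the last two rows have a unique Hamiltonian cycle. So all paths are equivalent.

**Both sides are odd.** Let $o=(0,0)$. Call a path *horizontal* if it has type $(\Sigma,C)$, where $\Sigma$ is a proper initial segment of the bottom row with an odd number of vertices.

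Given a horizontal path, apply Lemma 8 to the rest of the bottom row, then to the right column, and then to the rows from the top down, until two rows remain. Each of these lines has an even number of vertices. The neighbour $(0,1)$ of $o$ stays on the cycle throughout, so the lemma applies each time. As before, this shows that all horizontal paths are equivalent.

By symmetry, all *vertical* paths are equivalent. By Lemma 5 there is a path of type $(\{o\},C)$, and it is both horizontal and vertical.

Now take any Hamiltonian path. Lemma 6(a) brings one end to a corner. If this corner is not $o$, the last assertion of Lemma 7 brings the other end to $o$. With $o$ as root, Lemma 7(i) gives a horizontal or vertical path. ∎

## 4. Traversals of prisms

In higher dimensions we study the part of a Hamiltonian path inside a slab, and treat its excursions outside the slab as arbitrary jumps.

Let $U$ be a *prism*: the Cartesian product of an edge with a bipartite graph $F$. Each vertex of $F$ gives a *cell*, consisting of a black and a white vertex joined by a *rung*. If $F$ is a path, $U$ is a *ladder*.

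A *traversal* of $U$ is an ordering of its vertices, ending in a black vertex, that is cut by *breaks* into paths. We write $|$ for a break. The edges of these paths are *links*. The first vertex of the ordering is the root and the last is the head. There are two moves.

- A **rotation** at a neighbour $p$ of the head reverses everything after $p$. It is allowed if $p$ is followed by a link.
- A **rung switch** applies to two rungs that occur as links $\dots uv\dots u'v'\dots$, with $u\sim u'$ and $v\sim v'$. It reverses the stretch from $v$ to $u'$.

An *escape* is a neighbour of the head that is followed by a break. A traversal is *trapped* if no sequence of moves produces an escape. Every traversal reachable from a trapped one is trapped.

The *terminals* are the root and the vertices on either side of a break. Moves preserve the root and the terminals. Since $U$ has equally many vertices of each colour, the paths have equally many black and white ends. Thus **a traversal has a break if and only if it has a black terminal.**

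A cell is *marked* if it contains the root or a black terminal.

A vertex set $Z$ is *final* if it consists of the last $|Z|$ vertices, with no break among them. A final proper subprism begins with a white vertex, so it has no marked cell.

The *restriction* of a traversal to a subprism $X$ keeps the order of the vertices of $X$ and the links that are edges of $X$. It has breaks everywhere else. If $X$ contains the head, every move of the restriction is induced by a move of the whole traversal.

**Lemma 9 (splitting).** *Let $X_1,\dots,X_k$ be vertex-disjoint subprisms covering the vertices. From a trapped traversal one can reach a traversal whose restriction to the $X_i$ containing the head is trapped.*

*Proof.* Among reachable traversals, minimize the number of links that lie in no $X_i$. Moves of the restriction preserve this number. An escape of the restriction is either an escape of the whole traversal or a vertex followed by a link in no $X_i$. In the second case, rotating at that vertex lowers the number. Both cases are impossible. ∎

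The same proof applies to a Hamiltonian path of any graph that is partitioned into prisms.

**Lemma 10 (cutting).** *Take a Hamiltonian path of a prism, and replace the link entering a black vertex $c$ by a break. If the result is not trapped, moves bring the head of the original path to $c$.*

*Proof.* Perform on the original path the moves that lead to an escape. The escape is the white end of the cut link, and it is followed by $c$. Rotate there. ∎

**Proposition 11.** *A trapped traversal of a ladder whose first cell is marked has no break.*

*Proof.* Let the cells be $\{w_i,b_i\}$ for $1\le i\le n$, with $w_i$ white. We use induction on $n$. For $n=1$, a break makes $w_1$ an escape. Let $n\ge2$, and suppose that there is a break.

Suppose that $k\ge2$ and that no cell after cell $k$ contains a black terminal. Apply Lemma 9 to the ladders on cells $1,\dots,k-1$ and $k,\dots,n$. In the first restriction, cell 1 is marked. In the second, every black terminal lies in cell $k$. By induction, the trapped restriction has no break, so its ladder is final. The first ladder has a marked cell, so it is the second that is final. In particular, cell $k$ has no black terminal.

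It follows that all black terminals lie in cell 1. Taking $k=2$, we may assume that the ladder $B$ on cells $2,\dots,n$ is final. By Lemma 10 and induction, applied to $B$, we may also assume that the head is $b_2$.

Now $w_1$ is not an escape, and $b_1$ is a terminal. So the traversal is
$$w_1b_1\mid q\dots b_2$$
for some white vertex $q$. Rotating at $w_1$ gives $w_1b_2\dots q\mid b_1$. If $q=w_2$, it is an escape. Otherwise $w_2$ has two links in $B$, which must go to $b_2$ and $b_3$. The traversal is then
$$w_1b_2w_2b_3\dots q\mid b_1 .$$
Rotating at $w_2$ and then at $w_3$ gives
$$w_1b_2w_2b_1\mid q\dots w_3b_3\dots$$
Switching the rungs $b_2w_2$ and $w_3b_3$ gives
$$w_1b_2\,w_3\dots q\mid b_1w_2\,b_3\dots$$

The restriction to cells $3,\dots,n$ is $w_3\dots q\mid b_3\dots$. Its first cell is marked, so by induction it can reach an escape. That escape must be $q$, the only white vertex beside its break. The moves involved keep the stretch $q\mid b_1w_2b_3$ together, so $q$ is also an escape of the whole traversal. This is a contradiction. ∎

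From now on, $H$ is a box of dimension at least 2 with all sides at least 2. Call a vertex of $H$, or its cell, *major* if $|H|$ is even or the vertex lies in the larger colour class. Otherwise call it *minor*. Of two vertices of $H$ with opposite colours, at least one is major.

The box $H$ has a spanning rectangle: the product of one side with a Hamiltonian path of the remaining factor. By Lemma 5, the major vertices are exactly those at which a Hamiltonian path of $H$ starts. If $|H|$ is odd and $e$ is major, then $H-e$ has a Hamiltonian cycle.

**Corollary 12.** *The following hold in the prism over $H$.*

(a) *A trapped traversal with a marked major cell has no break. If a Hamiltonian path $\pi$ of $H$ starts at that cell, moves bring the traversal into the ladder over $\pi$.*

(b) *The head of a Hamiltonian path can be moved to a black vertex $c$ whenever $c$ or the root lies in a major cell.*

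(c) *In a trapped traversal with a break, any major cell can be made final.*

(d) *In a trapped traversal with a break, the root is not a black vertex followed by a link.*

*Proof.* (a) Apply Lemma 9 to the single ladder over $\pi$, and then Proposition 11.

(b) This follows from (a) and Lemma 10.

(c) By (a), the root lies in a minor cell, so $|H|$ is odd. Let $e$ be a major cell. Apply Lemma 9 to $e$ and the ladder over a Hamiltonian path of $H-e$ that starts at the root's cell. By Proposition 11, the part containing the head becomes final. That part is $e$, since the other contains the root.

(d) Suppose otherwise. The same then holds in every reachable traversal.

Suppose that in one of them the second vertex lies in a major cell. Then the first link is not a rung, and it leaves a black vertex, so no move removes it. That cell can never become final, contradicting (c).

So the first link is always a rung $bw$. By (c), make an adjacent cell final, with rung $w'b'$. Switching these two rungs makes $w'$ the second vertex, which we have just excluded. ∎

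## 5. Proof of Theorem 2

Discard sides of length 1. By Theorem 1, we may assume that the box is $G=[2t]\times H$, with $H$ as above.

A *layer* is a set $\{i\}\times H$, and a *slab* is a prism $\{2i,2i+1\}\times H$. A *stack* is a nonempty union of consecutive slabs. An *end stack* is a stack containing exactly one of the two end layers of $G$. In this section, a *move* is a backbite at either end or a rung switch within a slab.

If $|H|$ is odd, one layer of each slab contains the black vertices of the major cells. Call it the *black layer* of the slab. Call the two sides of the slab *black* and *white* accordingly.

**Lemma 13.** *From any Hamiltonian path of a stack, moves that keep the root lead to one of the following situations. Here $L$ is the slab containing the head.*

(a) *$L$ is final.*

(b) *$|H|$ is odd, and $L$ together with all slabs on its white side is final. The first vertex of this set lies in the black layer of $L$, in a minor cell. Moves within $L$ bring the head to any black vertex of that layer.*

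*Proof.* By Lemma 9, we may assume that the restriction to $L$ is trapped. If it has no break, (a) holds. Otherwise Corollary 12(a) shows that it has no marked major cell. So $|H|$ is odd, and the black layer contains no black terminal of the restriction.

Let $D$ be the union of the slabs on the black side of $L$. Every path edge between $L$ and $D$ has its black end in $D$. So the number of these edges equals the sum of the path degrees of the black vertices of $D$, minus that of its white vertices. The set $D$ has equally many vertices of each colour and does not contain the head. Hence the number is 1 if $D$ contains the (white) root, and 0 otherwise. So $D$ is either empty or an initial segment of the path.

Let $r$ be the first vertex of $L$ on the path. It lies in a minor cell. If $r$ is in the black layer, it is the root or is entered from $D$. Then (b) holds, the last assertion by Corollary 12(c).

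Otherwise $r$ is black, and it is entered from its only neighbour outside $L$. It is then followed by a link in $L$, contradicting Corollary 12(d). ∎

Fix a Hamiltonian path $\pi$ of $H$. The *sheet* $[2t]\times\pi$ is a spanning subgraph of $G$ isomorphic to a rectangle. Theorem 2 follows from Theorem 1 and the next proposition.

**Proposition 14.** *Moves bring every Hamiltonian path of $G$ into the sheet.*

*Proof.* We use induction on $t$. For $t=1$, bring the head to the first cell of $\pi$ by Corollary 12(b). Then turn the path around and apply Corollary 12(a).

Let $t\ge2$. Below, "reachable" means reachable from the given path, and a path may be read in either direction.

*Step 1: some end stack is final in a reachable path.* Apply Lemma 13 to $G$. It gives a final stack. If this stack is not all of $G$, its complement is covered by a path, so it is an end stack.

If it is all of $G$, then (b) holds, and both ends of the path lie in the slab $L$ whose black layer is an end layer of $G$. Turn the path around, which exchanges the colours, and apply Lemma 13 again. The same exception would now put both ends in the opposite end slab. This is impossible, because the root stays in $L$.

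Choose $Y$ to be a **smallest** end stack that is final in some reachable path. Put $G'=G-Y$. Let $I\subset Y$ and $J\subset G'$ be the two layers that face each other.

*Step 2: whenever $Y$ is final in a reachable path, moves within $Y$ bring the head to any black vertex of $I$. Moreover, if $Y$ has more than one slab, its first vertex lies in a minor cell.*

The first vertex of $Y$ is white and lies in $I$. If $Y$ is one slab, then this vertex or the target lies in a major cell, so Corollary 12(b) applies.

Otherwise apply Lemma 13 to $Y$. The resulting final stack is an end stack of $G$, so by minimality it equals $Y$. Thus (b) holds. The black layer in (b) contains the first vertex of $Y$, so it is $I$. This gives both assertions.

*Step 3: moves in $G'$ can be simulated in $G$.* Let $Q$ be a Hamiltonian path of $G'$. A *lift* of $Q$ is a Hamiltonian path of $G$ obtained from $Q$ and a Hamiltonian path of $Y$ in one of two ways:

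- the path of $Y$ is *inserted* into an edge of $Q$ that lies in $J$;
- the path of $Y$ is *appended* at an end of $Q$ that lies in $J$.

We claim that if a lift of $Q$ is reachable and a move takes $Q$ to $Q'$, then a lift of $Q'$ is reachable.

A rung switch removes no edge of $J$ and moves no end, so it applies directly to the lift. A backbite also applies directly, unless $Y$ is appended at the moving end. If the backbite deletes the edge into which $Y$ is inserted, then $Y$ becomes appended at the new end.

It remains to treat a backbite adding $vp$ when $Y$ is appended at $v$. Let $v^-v$ be the last edge of $Q$. The vertex $v$ has only one neighbour in $G'-J$, so some $u\in\{p,v^-\}$ lies in $J$. Since $v$ is black, $u$ is white, and its neighbour in $I$ is black. Bring the head to that neighbour by Step 2, and rotate at $u$.

If $u=p$, the result is $Q'$ with $Y$ inserted into $pv$. If $u=v^-$, the result is $Q$ with $Y$ inserted into $v^-v$, and the backbite now applies directly. This proves the claim.

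*Step 4: conclusion.* By Step 1, a lift of some $Q$ is reachable. By induction, Theorem 1 and Lemma 5, moves turn $Q$ into $C$ minus an edge, where $C$ is a Hamiltonian cycle of the sheet of $G'$. Simulate these moves by Step 3. If $Y$ is then inserted into an edge, slide the missing edge around $C$ until $Y$ becomes appended. The path now has type $(\Sigma,C)$, where $\Sigma$ covers $Y$.

By Step 2, we can bring the free end of $\Sigma$ to any vertex of its own colour in $I$. By Lemma 4, we can then attach $\Sigma$ to $C$ by that end instead. The two ends of $\Sigma$ have opposite colours. So after at most two such operations, $\Sigma$ is attached at the vertex of $I$ in the first cell of $\pi$.

This cell is major, so $Y$ is a single slab by Step 2. Corollary 12(a) now moves $\Sigma$ into the ladder over $\pi$, keeping its attached end. The cycle $C$, the attaching edge and the stem then all lie in the sheet. ∎
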